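\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}

\title[Sharp concentration of random loops]{Sharp concentration and fluctuations of random loops in a multi-punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the probability that a uniformly random $N$-gon with short edges in a nontrivial free homotopy class of a multi-punctured plane is at distance at least $\delta$ from the shortest loop. The estimate holds for every class, uniformly in $N$ and in small $\delta$, and gives the optimal form of a concentration theorem of Arnold, Baryshnikov and Mileyko. We also find the limit law of the fluctuations, which have order $N^{-1/2}$, and the asymptotic volume of the set of all such polygons.
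\end{abstract}

\maketitle

\section{Introduction}

A loop in a plane with finitely many punctures can be pulled tight within its free homotopy class. The result is a polygon with vertices at the punctures, and finding it is a standard task of computational geometry \cite{HS}. Arnold, Baryshnikov and Mileyko \cite{ABM} discovered that entropy alone does the pulling. They choose a closed polygon with $N$ edges, each shorter than $R/N$, according to the uniform measure $\nu_N$ on a given nontrivial class. Their main theorem says that its distance $\Delta$ from the shortest loop satisfies
\begin{equation}\label{eq:abm}
\limsup_{N\to\infty}\frac1N\log\nu_N(\Delta\ge\delta)\le-c\delta^2
\end{equation}
for each fixed $\delta>0$, with an unspecified $c>0$. As far as we know, this is the best available bound. It does not cover $\delta$ shrinking with $N$, so it does not tell how far a typical polygon is from the shortest loop.

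We prove that, uniformly for large $N$ and $0\le\delta\le\delta_0$,
\[
\nu_N(\Delta\ge\delta)\asymp(1+\sqrt N\delta)^{-\kappa}e^{-NJ(\delta)}.
\]
Both the function $J$ and the exponent $\kappa\in\{-1,0,1,2\}$ are explicit. We also show that, at scale $N^{-1/2}$, the polygon is described by Brownian bridges pinned at the corners of the shortest loop, and we compute the asymptotic volume of the class. No general position assumption is made. The shortest loop may cross or retrace itself, graze punctures, wind around them repeatedly, or shrink to a point.

Several parts of this picture have precedents. Ferrari and Spohn \cite[Section 5]{FS} describe how a one-dimensional Brownian bridge above a barrier is pinned at a corner of the barrier. Nechaev et al.\ \cite{N} find the same effect for a planar walk stretched over a triangle, and Meerson and Smith \cite{MS} study such problems by geometrical optics. Exact formulas are known for windings about one point, for Brownian loops \cite{GT} and for lattice loops \cite{B}. Our volume formula has one factor for each corner, as do the wave trace formulas for closed diffractive geodesics \cite{H,FW}.

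Our method is to tilt the steps and to cut the polygon into long pieces confined to slabs, joined by short pieces with exponential tails. This idea comes from Ornstein--Zernike theory \cite{CI,IV}. Here it is the homotopy constraint that forces such a cutting to exist and keeps the short pieces near the punctures. The reflection principle then gives the exact order of the tail.

Section \ref{sec:prelim} fixes the notation and states auxiliary facts. The results are in Section \ref{sec:main}, and all proofs are collected in Section \ref{sec:proofs}. Section \ref{sec:concl} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loops in a punctured plane}
Let $Z\subset\R^2$ be finite and $X=\R^2\setminus Z$. Loops are continuous maps on $\R/\Z$, and $\rho$ is the uniform distance between them. Fix a nontrivial free homotopy class $\g$ of loops in $X$, and let $\bar\g$ be its closure among loops in $\R^2$. Let $\ell$ be the infimum of the lengths of loops in $\g$, and fix $R>\ell$.

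We identify $(v_0,\dots,v_{N-1})\in\R^{2N}$ with the loop $\gamma$ that has $\gamma(i/N)=v_i$ and is linear in between. Let $G_N$ be the set of such loops in $\g$ whose edges are all shorter than $R/N$, and let $\nu_N$ be normalized Lebesgue measure on $G_N$. This is the measure of \cite{ABM}, where $N=n+1$. Positive constants $c,C$ depend only on $Z,\g,R$ unless we say otherwise, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{The shortest loop}
Call $\g$ \emph{peripheral} if it is the class of a small circle about a puncture $z$, traversed $k\ge1$ times in either direction. Then $\ell=0$, and we let $\gamma^*\equiv z$.

For the other classes we must record how the shortest loop goes around its vertices. A \emph{marked polygon} is a finite cyclic sequence $(q_i,\alpha_i)$ in $Z\times\R$ such that $q_i\ne q_{i+1}$, the open segments $(q_i,q_{i+1})$ miss $Z$, and rotation by $\alpha_i$ takes the direction of $q_{i-1}-q_i$ to that of $q_{i+1}-q_i$. It represents the class of the loop that follows the segments and avoids each $q_i$ along a small circular arc of signed angle $\alpha_i$. It is \emph{taut} if $|\alpha_i|\ge\pi$ for all $i$.

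Suppose that a loop in $X$ is uniformly close to the constant speed parametrization of a marked polygon. Consider the angle that it sweeps about $q_i$ between the times at which the polygon passes the midpoints of the two adjacent segments. Rounded to the nearest element of $\alpha_i+2\pi\Z$, this is its \emph{local angle} at $q_i$. No other puncture is near this part of the loop. Hence the class of the loop is represented by the same vertices, marked with the local angles.

The next lemma refines \cite[Lemma 1]{ABM}.

\begin{lem}\label{lem:taut}
A class $\g$ that is not peripheral is represented by a taut marked polygon $\Pi$ of length $\ell>0$. Every marked polygon of length $\ell$ representing $\g$ is a cyclic shift of $\Pi$. Every loop in $\bar\g$ has length at least $\ell$, and every constant speed loop of length $\ell$ in $\bar\g$ parametrizes $\Pi$.
\end{lem}

Let $k$ be the number of cyclic shifts preserving $\Pi$. Vertices with $|\alpha_i|>\pi$ are \emph{corners}, and the others are \emph{flat}. A closed polygon has at least two corners. Denote them in order by $p_1,\dots,p_m$, and from now on let $\alpha_j$ be the angle at $p_j$. The \emph{side} $[p_j,p_{j+1}]$ has length $\ell_j$, unit direction $e_j$ and left unit normal $e_j^\perp$. Let $\gamma^*$ be the constant speed parametrization of $\Pi$ that starts at $p_1$. It traverses side $j$ during an interval $[t_j,t_{j+1}]$ of length $T_j=\ell_j/\ell$.

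A flat vertex has \emph{sign} $+$ if its angle is $-\pi$, so that the loop goes to the left of it, and sign $-$ otherwise. There are no flat vertices when no three punctures are collinear.

The flat vertices of sign $-$ divide a side into segments, and so, separately, do those of sign $+$. We call the segments of both divisions \emph{stretches}. Along a stretch the loop is free to bulge to the left (first division) or to the right (second division). Let $w$ be the greatest length of a stretch, and let $\kappa\in\{0,1,2\}$ be the least number of flat endpoints of a stretch of length $w$. Without flat vertices, $w=\max_j\ell_j$ and $\kappa=0$. For a peripheral class put $w=0$ and $\kappa=-1$.

As in \cite{ABM}, the distance from the shortest loop is
\[
\Delta=\Delta(\gamma)=\inf_\vartheta\rho(\gamma,\gamma^*\circ\vartheta),
\]
where $\vartheta$ runs over orientation preserving homeomorphisms of $\R/\Z$. Allowing monotone matchings with pauses does not change the infimum.

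\subsection{Random paths}
Let $f$ be the uniform probability density on the disk $B(0,R)$. The \emph{weight} of a path $(x_0,\dots,x_n)$ is $\prod_i f(x_i-x_{i-1})$. The weight of a set of paths is obtained by integrating over the vertices that are not fixed, and summing over $n$ if it is not fixed. We usually dilate polygons by $N$, writing $x_i=Nv_i$. Let $\m_N$ denote the weight of sets of dilated closed $N$-gons. Then $\nu_N=\m_N(\,\cdot\cap\g)/\m_N(\g)$ and
\[
\operatorname{vol}(G_N)=(\pi R^2/N^2)^N\,\m_N(\g).
\]

For a unit vector $e$, put
\[
M(\tau)=\int e^{\tau\ip{e}{x}}f(x)\,dx=\frac{2I_1(R\tau)}{R\tau},\qquad\Lambda=\log M,
\]
where $I_1$ is the modified Bessel function, and let $\Lambda^*$ be the Legendre transform of $\Lambda$. The derivative $\Lambda'$ is an increasing bijection from $[0,\infty)$ to $[0,R)$, and $\Lambda^*$ is increasing and strictly convex on $[0,R)$. Define $\eta$ by $\Lambda'(\eta)=\ell$.

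For $\theta\in\R^2$ let $f_\theta(x)=f(x)e^{\ip{\theta}{x}}/M(|\theta|)$, with mean $d_\theta$ and covariance $\Sigma_\theta$. If $\theta=\tau e$ with $\tau>0$, then $d_\theta=\Lambda'(\tau)e$, and $\Sigma_\theta$ has eigenvalues $\Lambda''(\tau)$ along $e$ and $\Lambda'(\tau)/\tau$ along $e^\perp$. Replacing $f$ by $f_\theta$ defines the \emph{$\theta$-weight}. Under $\P_\theta$, let $(S_i)$ be the walk from $0$ with step density $f_\theta$. Let $\varphi_\Sigma$ be the centered Gaussian density with covariance $\Sigma$.

\begin{lem}\label{lem:walk}
The following hold uniformly for $\theta$ in a bounded set.
\begin{enumerate}
\item[(a)] $\sup_x|nf_\theta^{*n}(x)-\varphi_{\Sigma_\theta}((x-nd_\theta)/\sqrt n)|\to0$ as $n\to\infty$.
\item[(b)] $f_\theta^{*n}(x)\le Cn^{-1}\exp(-c|x-nd_\theta|^2/n)$ for all $n\ge1$ and $x$.
\item[(c)] $\P_\theta(|S_i-id_\theta|\ge A+\zeta i\text{ for some }i)\le4e^{-A\zeta/R^2}$ for $A,\zeta>0$.
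\item[(d)] If $n\ge2$ and an event $F$ depends only on the first, or only on the last, $\lceil n/2\rceil$ steps, then the $n$-step paths in $F$ with given endpoints have $\theta$-weight at most $Cn^{-1}\P_\theta(F)$.
\end{enumerate}
\end{lem}

For $x\ne0$ we have the identity
\begin{equation}\label{eq:tilt}
M(\tau)^{-n}f^{*n}(x)=e^{-\tau|x|}f^{*n}_{\tau x/|x|}(x).
\end{equation}
The left side vanishes unless $n\ge|x|/R$. So (b) gives, for $\tau$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{eq:green}
\sup_{n\ge1}\frac{f^{*n}(x)}{M(\tau)^n}\le\frac{Ce^{-\tau|x|}}{1+|x|},\qquad
\sum_{n\ge1}\frac{f^{*n}(x)}{M(\tau)^n}\le\frac{Ce^{-\tau|x|}}{\sqrt{1+|x|}}.
\end{equation}

If the first coordinate of $\theta$ is positive, let $\psi_\theta(a)$ be the $\P_\theta$-probability that the first coordinate of $S_i$ exceeds $-a$ for all $i$. It is positive for $a>0$, because the drift is positive. Part (1) of the next lemma is a version of the invariance principle for bridges \cite{L}.

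\begin{lem}\label{lem:slab}
Let $N\to\infty$, $\theta_N\to\theta$, $n/N\to T>0$ and $(x_N'-x_N-nd_{\theta_N})/\sqrt N\to v$. Identify an $n$-step path $(y_i)$ from $x_N$ to $x'_N$ with the piecewise linear function $i/n\mapsto(y_i-y_0-id_{\theta_N})/\sqrt N$. Let $\mathbf W$ be the law of Brownian motion on $[0,1]$ with covariance parameter $T\Sigma_\theta$, started at $0$ and conditioned to end at $v$.
\begin{enumerate}
\item $N$ times the $\theta_N$-weight converges weakly to $\varphi_{T\Sigma_\theta}(v)\mathbf W$.
\item Suppose that the first coordinate of $\theta$ is positive. Restrict the weight to paths in an open vertical slab containing $x_N$ and $x'_N$, whose left wall is at distance $a+o(1)$ from $x_N$ and whose right wall is at distance $a'+o(1)$ from $x_N'$, where $a,a'>0$. Then the limit in {\rm(1)} is multiplied by $\psi_\theta(a)\psi_\theta(a')$.
\end{enumerate}
\end{lem}

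\subsection{Turns}
Let $|\alpha|>\pi$, and let $e,e'$ be unit vectors such that rotation by $\alpha$ takes $-e$ to $e'$. A \emph{turn} of type $(e,e',\alpha)$ is a polygonal path $(y_0,\dots,y_s)$ in $\R^2\setminus\{0\}$, with $s\ge1$ steps shorter than $R$, such that
\[
\ip{y_0}{e}<0\le\ip{y_1}{e},\qquad\ip{y_{s-1}}{e'}\le0<\ip{y_s}{e'},
\]
and such that the path, prolonged by the rays $y_0-\R_+e$ and $y_s+\R_+e'$, sweeps the angle $\alpha$ about $0$.

\begin{lem}\label{lem:turn}
A turn with $s$ steps lies in $B(0,Cs)$, and the set of such turns has weight at most $Cs^2$, where $C$ depends on $\alpha$ and $R$. For some $s$ this set has nonempty interior.
\end{lem}

Suppose $\ell>0$, so that $M(\eta)>1$, and put $\Psi(a)=e^{\eta a}\psi_{(\eta,0)}(a)$. Define
\[
D(\alpha)=\sum_{s\ge1}M(\eta)^{-s}\int\Psi(-\ip{y_0}{e})\,\Psi(\ip{y_s}{e'})\prod_{i=1}^sf(y_i-y_{i-1})\,dy_0\cdots dy_s,
\]
where the integral is over turns with $s$ steps. Both arguments of $\Psi$ lie in $(0,R)$, so $0<D(\alpha)<\infty$ by Lemma \ref{lem:turn}. This number depends only on $\alpha$, $\ell$ and $R$.

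\section{Typical loops in $\g$}\label{sec:main}

Replacing a longest stretch by the two equal sides of an isosceles triangle of height $\delta$ produces a loop of length
\[
\ell(\delta)=\ell-w+\sqrt{w^2+4\delta^2}.
\]
Put $J(\delta)=\Lambda^*(\ell(\delta))-\Lambda^*(\ell)$. Our main result is the following.

\begin{thm}\label{thm:tail}
For every nontrivial class $\g$ and every $R>\ell$ there are $c,C,\delta_0,N_0>0$ such that, for all $N\ge N_0$ and $0\le\delta\le\delta_0$,
\[
c\,(1+\sqrt N\delta)^{-\kappa}e^{-NJ(\delta)}\le\nu_N(\Delta\ge\delta)\le C\,(1+\sqrt N\delta)^{-\kappa}e^{-NJ(\delta)}.
\]
\end{thm}

As $\delta\to0$ we have $J(\delta)\sim c_*\delta^2$, where $c_*=2\eta/w$ if $\ell>0$ and $c_*=8/R^2$ if $\ell=0$. Moreover, $\Delta$ is bounded on $G_N$ uniformly in $N$. This gives a non-asymptotic form of \eqref{eq:abm} and identifies the best constant for small $\delta$.

\begin{cor}
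We have $\nu_N(\Delta\ge\delta)\le Ce^{-cN\delta^2}$ for all $N\ge N_0$ and all $\delta\ge0$. If $\delta_N\to0$ and $\sqrt N\delta_N\to\infty$, then $\log\nu_N(\Delta\ge\delta_N)\sim-c_*N\delta_N^2$.
\end{cor}

We next describe the scale $\delta\asymp N^{-1/2}$. Suppose first that $\ell>0$. On the intervals $[t_j,t_{j+1}]$ take independent real Brownian bridges $\omega_j$ from $0$ to $0$, with variance parameter $\ell/\eta$. Let $\mathsf p>0$ be the probability that, whenever $\gamma^*$ passes a flat vertex, the current bridge has the sign of that vertex. Condition on this event, and set $W=\omega_je_j^\perp$ on $[t_j,t_{j+1}]$. Let $B$ be a real Brownian bridge on $[0,1]$ with variance parameter $\Lambda''(\eta)/\ell^2$, let $U$ be uniform on $\R/\Z$, and take $U,B,W$ independent.

For a peripheral class let $\beta$ be a standard planar Brownian bridge from $0$ to $0$ of duration $1$. Restrict the measure $dx\otimes\P(d\beta)$ to the pairs for which $x+\beta$ winds about $0$ as $\g$ winds about $z$. Its mass is the expected area of the set of points about which $\beta$ has that winding number, and this equals $1/(2\pi k^2)$ by \cite[Section 5]{GT}. Normalize the measure and set $W=\frac R2(x+\beta)$.

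\begin{thm}\label{thm:clt}
Let $\gamma$ have law $\nu_N$. If $\ell>0$, then on an extension of the probability space we can write
\[
\gamma(U_N+t)=\gamma^*\Big(t+\frac{B_N(t)}{\sqrt N}\Big)+\frac{W_N(t)}{\sqrt N},\qquad t\in\R/\Z,
\]
where $B_N$ and $W_N$ are continuous and $(U_N,B_N,W_N)\Rightarrow(U,B,W)$ in the uniform topology. If $\ell=0$, then $\sqrt N(\gamma-z)\Rightarrow W$.
\end{thm}

\begin{cor}\label{cor:law}
For every class, $\sqrt N\Delta\Rightarrow\max_t|W(t)|$. If $\ell>0$ and there are no flat vertices, then for $x>0$
\[
\lim_{N\to\infty}\nu_N(\sqrt N\Delta\le x)=\prod_{j=1}^m\sum_{i\in\Z}(-1)^ie^{-2i^2\eta x^2/\ell_j}.
\]
\end{cor}

\begin{thm}\label{thm:vol}
If $\ell=0$, then $\m_N(\g)\to1/(4\pi^2k^2)$. If $\ell>0$, then
\[
\m_N(\g)\sim\frac{\mathsf p\,\ell^{1-m}}{k\sqrt{2\pi\Lambda''(\eta)}}\prod_{j=1}^m\Big(D(\alpha_j)\sqrt{\frac{\eta}{2\pi\ell_j}}\Big)\;N^{(1-m)/2}e^{-N\Lambda^*(\ell)}.
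\]
\end{thm}

For $\ell>0$ the proofs rest on two facts. Fix a small $\e>0$. A \emph{phase} of a loop $\gamma$ in $X$ is a point $u\in\R/\Z$ such that $\rho(\gamma(u+\cdot),\gamma^*)<\e$ and the local angles of $\gamma(u+\cdot)$ are the angles of $\Pi$. Let $\T$ be the set of loops that have a phase. By Lemma \ref{lem:taut},
\[
\T=\{\gamma\in\g:\ \min_u\rho(\gamma(u+\cdot),\gamma^*)<\e\}.
\]
The first fact is a coarse localization, of the kind proved in \cite{ABM}.

\begin{lem}\label{lem:tube}
There is $c_0>0$ such that $\m_N(\g\setminus\T)\le Ce^{-N(\Lambda^*(\ell)+c_0)}$.
\end{lem}

The second fact is a decomposition of the polygons in $\T$. In dilated coordinates, call $\ip{x-Np_j}{e_j}$ the \emph{abscissa} and $\ip{x-Np_j}{e_j^\perp}$ the \emph{height} of $x$ relative to side $j$. \emph{Slab} $j$ is the set where the abscissa lies in $(0,N\ell_j)$.

A \emph{configuration} is a closed $N$-gon written as a concatenation of turn $1$, run $1$, \dots, turn $m$, run $m$. Here turn $j$ is a turn of type $(e_{j-1},e_j,\alpha_j)$ translated by $Np_j$, and \emph{run} $j$ is a path in slab $j$. The \emph{root} is the index $i_0\in\Z/N\Z$ at which turn $1$ starts. A run \emph{respects} a flat vertex $q$ of its side if the angle that it sweeps about $Nq$ is within $\pi$ of the angle of $\Pi$ at $q$.

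Given a polygon with phase $u$, take for run $j$ the maximal sequence of consecutive vertices in slab $j$ containing the vertex closest in time to $u+(t_j+t_{j+1})/2$. Call the resulting decomposition a \emph{cutting}.

\begin{prp}\label{prp:cut}
Let $\e$ be small and $N$ large. Each polygon in $\T$ has exactly $k$ cuttings. They are configurations whose runs respect all flat vertices. Conversely, a configuration whose runs respect all flat vertices is a cutting, provided that $\rho(\gamma(i_0/N+\cdot),\gamma^*)<\e$ and each run $j$ starts and ends within time $\e$ of $i_0/N+t_j$ and $i_0/N+t_{j+1}$.
\end{prp}

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:taut}]
The set $\bar\g$ is closed under reparametrization, and the convex hull of each of its loops meets $Z$. By the Arzel\`a--Ascoli theorem it contains a constant speed loop of least length. Let $\gamma$ be any such loop. It is not constant, since $\g$ is neither trivial nor peripheral. An arc in a disk free of punctures can be replaced by its chord without leaving $\bar\g$. So $\gamma$ is straight off $Z$, and is a polygon with vertices in $Z$. Marked with the local angles of a nearby loop in $\g$, it represents $\g$. Rounding its vertices by small arcs shows that its length is $\ell$.

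Any marked polygon of length $\ell$ representing $\g$ is taut, because a vertex with $|\alpha_i|<\pi$ could be cut off. It remains to show that two taut representatives differ by a cyclic shift. As in \cite{ABM}, we use nonpositive curvature.

Triangulate a convex polygon containing $Z$ in its interior, with the punctures among the vertices. Let $Y$ be the metric completion of the universal cover of this polygon with $Z$ removed. It is a simply connected Euclidean complex with finitely many shapes of cells, and each vertex link is a line, an arc, or a circle of length $2\pi$. Hence $Y$ is CAT(0) \cite[II.5.4, II.5.6]{BH}.

Two taut representatives lift to local geodesics, hence geodesic lines, translated by the same deck transformation. Two such axes bound a flat strip \cite[II.6.8, II.2.13]{BH}. If the strip had positive width, one of its parallel lines would avoid the countably many vertices of $Y$. That line would project to a complete straight line inside a bounded polygon, which is impossible. So the axes coincide, and the two marked polygons differ by a shift.
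\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
The map $\theta\mapsto f_\theta$ is continuous into $L^1\cap L^2$. Thus, uniformly in $\theta$, we have $|\hat f_\theta(\xi)|\le e^{-c|\xi|^2}$ for $|\xi|\le1$, $|\hat f_\theta(\xi)|\le1-c$ for $|\xi|\ge1$, and $\int|\hat f_\theta|^2\le C$. The third moments are bounded. Fourier inversion gives (a), and with it $f_\theta^{*n}\le C/n$. Applying this bound to the unconstrained half of the path gives (d).

Since $\Sigma_\theta\le R^2\,\mathrm{Id}$ for all $\theta$, for every $\xi\in\R^2$ we have
\[
f_\theta^{*n}(x)\le\exp\big(-\ip{\xi}{x-nd_\theta}+nR^2|\xi|^2/2\big)f_{\theta+\xi}^{*n}(x).
\]
For (b) we may assume $|x|<nR$ and take $\xi=(x-nd_\theta)/(nR^2)$, which is bounded. For the same reason, $\exp(\ip{\xi}{S_i-id_\theta}-iR^2|\xi|^2/2)$ is a supermartingale. Its maximal inequality, with $\xi$ of length $\sqrt2\zeta/R^2$ in each of the four coordinate directions, gives (c).
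\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slab}]
The total mass in (1) converges by Lemma \ref{lem:walk}(a). Fix $t<1$. After normalization, the law of the first $\lfloor tn\rfloor$ steps has a density with respect to the free walk. By the same lemma, this density converges uniformly to the corresponding bounded Gaussian ratio. Donsker's theorem gives convergence on $[0,t]$, and time reversal gives tightness on $[1-t,1]$. This proves (1).

For (2), first impose the slab condition only on the first $K$ and the last $K$ steps. Condition on these steps and apply (1) to the rest. The limit is multiplied by the two probabilities of surviving $K$ steps, which tend to $\psi_\theta(a)$ and $\psi_\theta(a')$ as $K\to\infty$.

Now consider a path that is outside the slab at a time $i$ with $K<i\le n/2$. It satisfies $|S_i-id_{\theta_N}|\ge c(K+i)$ if it is beyond the left wall, and $|S_i-id_{\theta_N}|\ge c(N+i)$ if it is beyond the right wall. By Lemma \ref{lem:walk}(c),(d), such paths have $\theta_N$-weight at most $CN^{-1}e^{-cK}$. Time reversal handles $n/2<i<n-K$. Let $K\to\infty$.
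\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:turn}]
Each ray sweeps less than $\pi/2$, so the turn itself sweeps more than $|\alpha|-\pi$ in absolute value. Its length is less than $sR$, so it comes within $sR/(|\alpha|-\pi)$ of $0$. This proves the first claim, and integrating over $y_0\in B(0,Cs)$ proves the second. For the last claim, go from $-Re/4$ to $Re'/4$ by chords of the circle of radius $R/4$, sweeping $\alpha$ in total. Let the first and last chords sweep slightly more than $\pi/2$ each. Small perturbations of this path are turns.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
Let $F$ be the compact set of $R$-Lipschitz loops $\gamma\in\bar\g$ with $\min_u\rho(\gamma(u+\cdot),\gamma^*)\ge\e$. By Jensen's inequality and Lemma \ref{lem:taut}, the functional $I(\gamma)=\int_0^1\Lambda^*(|\gamma'|)$ exceeds $\Lambda^*(\ell)$ at every point of $F$. It is lower semicontinuous with compact sublevel sets on paths starting at $0$. Hence $I\ge\Lambda^*(\ell)+2c_0$ on some closed neighborhood $F'$ of $\{\gamma-\gamma(0):\gamma\in F\}$, for some $c_0>0$.

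In $\m_N(F)$, bound the factor of the last step by $\|f\|_\infty$ and replace that step by an independent one. This moves the undilated path by at most $2R/N$. The first vertex ranges over a region of area $O(N^2)$. So $\m_N(F)$ is at most $CN^2$ times the probability that the interpolated walk $i/N\mapsto S_i/N$ lies in $F'$. Mogulskii's upper bound \cite[Section 5.1]{DZ} says that this probability is at most $\exp(-N\inf_{F'}I+o(N))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:cut}]
Fix a phase and measure time from it. Between the times $t_j+\e/\ell$ and $t_{j+1}-\e/\ell$ the polygon is in slab $j$.

Consider the part of the polygon that defines the local angle at $p_j$, and put the origin at $Np_j$. Let $i'$ be the last index up to which all its vertices satisfy $\ip{x}{e_{j-1}}<0$. Let $i''$ be the first index from which all satisfy $\ip{x}{e_j}>0$. If $i''\le i'$, the local angle is the sum of an angle swept from the direction $-e_{j-1}$ within the first half-plane and an angle swept to the direction $e_j$ within the second. Its absolute value is then less than $\pi$, contrary to $|\alpha_j|>\pi$.

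So $i'<i''$, and both occur within time $O(\e)$ of $t_j$. Run $j-1$ ends at $i'$, run $j$ starts at $i''$, and the path between them is a turn of the required type. At a flat vertex, the local angle is the angle swept by the run, rounded to an odd multiple of $\pi$. Thus the runs respect the flat vertices. Reading these two descriptions of the local angles backwards shows, under the hypotheses of the converse, that $i_0/N$ is a phase whose cutting is the given configuration.

If $u$ is a phase, so is $u+1/k$. If $u$ and $u'$ are phases, then $\gamma^*(u-u'+\cdot)$ is within $2\e$ of $\gamma^*$, so $u-u'$ is close to a period of $\gamma^*$. Comparing local angles shows that this period preserves $\Pi$, so it lies in $k^{-1}\Z$. Close phases give the same cutting, and the $k$ clusters of phases give different roots.
\end{proof}

\subsection{Fluctuations and volume}
We assume $\ell>0$ until Section \ref{sec:periph}. Write $s_j$ and $n_j$ for the numbers of steps in turn $j$ and run $j$, and $\bar s=\sum_js_j$. The set of cuttings is invariant under cyclic relabeling of the vertices. Hence $\m_N(\T)$ is $N/k$ times the weight of the cuttings with root $0$.

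\begin{proof}[Proof of Theorems \ref{thm:clt} and \ref{thm:vol} for $\ell>0$]
For $\gamma\in\T$, choose one of its cuttings at random and put $U_N=i_0/N$. Given $\T$, the root is uniform and independent of the turns and runs. Measure time from $U_N$. At a vertex of run $j$ with abscissa $a$ put $\vartheta=t_j+a/(N\ell)$, and at an interior vertex of turn $j$ put $\vartheta=t_j$. Interpolate linearly, with $\vartheta(t+1)=\vartheta(t)+1$. Define
\[
B_N(t)=\sqrt N(\vartheta(t)-t),\qquad W_N(t)=\sqrt N\big(\gamma(U_N+t)-\gamma^*(\vartheta(t))\big).
\]
On run $j$, $W_N$ is the height times $e_j^\perp/\sqrt N$, and on the turns it is $O(\bar s/\sqrt N)$. Outside $\T$ use $U_N=0$ and $\vartheta(t)=t$.

Tilt run $j$ by $\eta e_j$. Let $a_j$ be the abscissa of its first vertex and $N\ell_j-a_j'$ that of its last, so that $a_j,a_j'\in(0,R)$. Its weight is
\[
M(\eta)^{n_j}e^{-\eta N\ell_j}e^{\eta(a_j+a_j')}
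\]
times its $\eta e_j$-weight. Since $M(\eta)^Ne^{-\eta N\ell}=e^{-N\Lambda^*(\ell)}$, the weight of a configuration equals
\begin{equation}\label{eq:factor}
e^{-N\Lambda^*(\ell)}\prod_{j}M(\eta)^{-s_j}e^{\eta(a_j+a'_{j-1})}(\text{weight of turn }j)\prod_j(\eta e_j\text{-weight of run }j).
\end{equation}
By Lemma \ref{lem:turn}, the first product defines a finite measure on $m$-tuples of turns, which does not depend on $N$.

Fix the turns and put $v_j=(N\ell_j-n_j\ell)/\sqrt N$. Then $\sum_jv_j=\ell\bar s/\sqrt N\to0$, and $(v_1,\dots,v_{m-1})$ runs over a lattice of mesh $\ell/\sqrt N$. Since $n_j\asymp N$, Lemma \ref{lem:walk}(b) bounds the tilted weight of all possible runs $j$ by $CN^{-1}e^{-cv_j^2}$, uniformly in the turns. When $v_j$ converges, Lemma \ref{lem:slab} shows that $N$ times this weight tends to
\begin{equation}\label{eq:run}
\psi_{(\eta,0)}(a_j)\psi_{(\eta,0)}(a_j')\cdot\sqrt{\frac{\eta}{2\pi\ell_j}}\cdot\frac{\exp(-v_j^2/(2T_j\Lambda''(\eta)))}{\sqrt{2\pi T_j\Lambda''(\eta)}}.
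\end{equation}
The same lemma gives the limit of the rescaled run. The height becomes the unconditioned bridge $\omega_j$. The centered abscissa becomes an independent bridge from $0$ to $v_j$, with variance parameter $\Lambda''(\eta)$.

Take rescaled runs converging to a limit whose height is nonzero at the times of the flat vertices, as is almost surely the case. For large $N$ each run passes each flat vertex entirely on one side, given by the sign of the limiting height. By Proposition \ref{prp:cut}, the configuration is eventually a cutting if these signs are the prescribed ones, and is eventually not a cutting otherwise. So restricting to cuttings multiplies the limiting mass by $\mathsf p$ and conditions the $\omega_j$ as in the definition of $W$.

Now sum over the $n_j$ and integrate over the turns, using dominated convergence. The Riemann sum contributes $(\sqrt N/\ell)^{m-1}$ times an integral over $\{\sum_jv_j=0\}$. The product of the last factors in \eqref{eq:run} integrates to $(2\pi\Lambda''(\eta))^{-1/2}$. The turns in \eqref{eq:factor}, together with the factors $\psi$, give $\prod_jD(\alpha_j)$. Multiplying by $N^{-m}\cdot N/k$ yields the formula of Theorem \ref{thm:vol} for $\m_N(\T)$. By Lemma \ref{lem:tube}, the rest of $\g$ is negligible.

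The same computation applies with a bounded continuous function of $(B_N,W_N)$ inserted. In the limit, the $v_j$ are independent Gaussians with variances $T_j\Lambda''(\eta)$, conditioned to have sum zero. The concatenation of the longitudinal bridges is therefore a single Brownian bridge on $[0,1]$, independent of $W$. It is the limit of $\ell B_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law} for $\ell>0$]
By Skorokhod's theorem we may assume that $(B_N,W_N)$ converges almost surely. Equicontinuity of the $B_N$ gives $\max_{t'\le t}\vartheta(t')-\vartheta(t)=o(N^{-1/2})$ uniformly in $t$. Using the running maximum as a matching, we obtain $\sqrt N\Delta\le\max|W|+o(1)$.

For all but finitely many $t$, the image of $\gamma^*$ near $\gamma^*(t)$ lies in the line of the current side. For such $t$, the distance from $\gamma(U_N+t)$ to this image is $(|W(t)|+o(1))/\sqrt N$, and it is at most $\Delta$. Continuity of $W$ gives the reverse inequality. The explicit formula is Kolmogorov's law for the maximum modulus of each of the $m$ bridges.
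\end{proof}

\subsection{The upper bound in Theorem \ref{thm:tail}}
Put $\lambda=\sqrt N\delta$. Since $NJ(\delta)\le C\lambda^2$, we may assume $\lambda\ge1$. Define $\tau$ by $\Lambda'(\tau)=\ell(\delta)$ and write $M=M(\tau)$. Then $M\ge M(\eta)>1$ and $M^Ne^{-\tau N\ell(\delta)}=e^{-N\Lambda^*(\ell(\delta))}$. The \emph{reduced weight} of an $n$-step path is $M^{-n}$ times its weight.

Take $\delta_0$ so small that $J(\delta_0)<c_0/2$. By Lemma \ref{lem:tube} and Theorem \ref{thm:vol}, it suffices to show that the cuttings with root $0$ and $\Delta\ge\delta$ have reduced weight at most a constant times
\begin{equation}\label{eq:target}
N^{-(m+1)/2}\lambda^{-\kappa}e^{-\tau N\ell(\delta)}.
\end{equation}

The turns with a given $\bar s$ have reduced weight at most $Ce^{-c\bar s}$. Given the turns, \eqref{eq:green} bounds the reduced weight of run $j$ by $CN^{-1/2}e^{-\tau N\ell_j}$ if $n_j$ is free, and by $CN^{-1}e^{-\tau N\ell_j}$ if $n_j$ is prescribed. We always sum freely over the lengths of $m-1$ runs, which determine the length of the remaining one.

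\emph{Long turns.} Choose $C_0$ so that each turn lies within $C_0\bar s$ of its corner. The cuttings with $C_0\bar s\ge N\delta/2$ have reduced weight at most $CN^{-(m+1)/2}e^{-\tau N\ell-cN\delta}$. Since $\ell(\delta)-\ell\le2\delta^2/w$ and $N\delta\ge\lambda$, this is bounded by a constant times \eqref{eq:target} when $\delta_0$ is small. From now on $C_0\bar s<N\delta/2$.

Let $H$ be the largest absolute height of a vertex of a run. Let $b$ be the largest amount by which the abscissa of a vertex falls short of that of an earlier vertex of the same run. Match each turn with its corner, and each point of a run with the point of its side at the running maximum of the abscissa. This gives $N\Delta\le\max(\sqrt{H^2+b^2},\,C_0\bar s+R)$. So $\Delta\ge\delta$ implies
\begin{equation}\label{eq:Hb}
H^2+b^2\ge(N\delta)^2.
\end{equation}

Suppose that $H$ is attained in run $j$ at a positive height; negative heights are symmetric. The run respects each flat vertex of sign $-$, so it meets the downward vertical ray from that vertex. For each such ray choose a vertex of the run within distance $R$ of it, and choose also the two ends of the run. The chosen vertices occur in their natural order, because the polygon is in $\T$.

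The highest vertex lies between two consecutive chosen vertices $x_-$ and $x_+$. They correspond to a stretch $[a_-,a_+]$ of some length $w'\le w$, with $\kappa'$ flat endpoints. In the coordinates of side $j$,
\[
x_\pm=(Na_\pm+O(1),-r_\pm),
\]
where $r_\pm\ge-R$ at a flat endpoint and $|r_\pm|\le C_0\bar s$ at a corner. There are finitely many stretches, so we may fix this one. Put
\[
L'=\sqrt{w'^2+4\delta^2},\qquad(\cos\chi,\sin\chi)=(w',2\delta)/L',\qquad\ell'=\ell-w'+L'.
\]
Then $\sin\chi\asymp\delta$. If $w'=w$, then $\ell'=\ell(\delta)$ and $\kappa'\ge\kappa$. Otherwise $\ell'\ge\ell(\delta)+c\delta^2$. In both cases
\begin{equation}\label{eq:compare}
\lambda^{-\kappa'}e^{-\tau N\ell'}\le C\lambda^{-\kappa}e^{-\tau N\ell(\delta)}.
\end{equation}

\emph{The case $H\ge h:=N\delta-1$.} Both $x_-$ and $x_+$ are below height $h$. Let $x_+^*$ be the mirror image of $x_+$ in the horizontal line at height $h$. Consider the $n$-step paths from $x_-$ to $x_+$ that reach this line. Their weight is at most $\|f\|_\infty$ times the probability that the walk from $x_-$ reaches the line by time $n-1$ and is in $B(x_+,R)$ at time $n-1$.

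Reverse the vertical components of all steps after the first vertex of height at least $h$. This preserves the law of the walk. The overshoot is less than $R$, so the new endpoint is in $B(x_+^*,3R)$. By \eqref{eq:green}, the reduced weight of these paths, summed over $n$, is at most $CN^{-1/2}e^{-\tau|x_+^*-x_-|}$. Projecting on $(\cos\chi,\sin\chi)$ gives
\[
|x_+^*-x_-|\ge NL'+(r_-+r_+)\sin\chi-C.
\]

If $a_-$ is a flat endpoint, the part of the run before $x_-$ has reduced weight at most $CN^{-1/2}e^{-\tau Na_-}$, and integration over $x_-$ contributes
\[
C\int_{-R}^\infty e^{-\tau r\sin\chi}\,dr\le C/\delta.
\]
Together these give $C\lambda^{-1}e^{-\tau Na_-}$. If $a_-$ is a corner, we get only a factor $e^{C\delta\bar s}$. The other end is treated in the same way. So run $j$ contributes at most
\[
CN^{-1/2}\lambda^{-\kappa'}e^{C\delta\bar s}e^{-\tau N(\ell_j-w'+L')}.
\]
Use the bound for a prescribed length on one of the other runs, which is possible since $m\ge2$. For small $\delta_0$ we have $\sum_{\bar s}e^{(C\delta-c)\bar s}\le C$. By \eqref{eq:compare}, the total is at most a constant times \eqref{eq:target}.

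\emph{The case $H<N\delta-1$.} Now \eqref{eq:Hb} gives $b\ge\sqrt{N\delta}\ge N^{1/4}$ and $H\ge N\delta-b$. Mark the ends of all runs, the vertices $x_\pm$, the highest vertex, and two vertices realizing $b$. Join consecutive marked vertices of each run by chords.

A chord with components $(\xi_1,\xi_2)$ has length at least $|\xi_1|\cos\chi+|\xi_2|\sin\chi$. We use this between $x_-$ and $x_+$, and the bound $|\xi_1|$ elsewhere. The negative parts of the $\xi_1$ add up to at least $b$. So the total length of the chords is at least
\begin{multline*}
N(\ell-w')+(Nw'+2b)\cos\chi+(2H+r_-+r_+)\sin\chi-C\\
\ge N\ell'+b-C(1+\delta\bar s),
\end{multline*}
since $2\cos\chi-2\sin\chi\ge1$ for small $\delta_0$.

There are at most $N^C$ choices of the marked indices, and the marked positions range over a set of volume at most $N^C$. Apply the first bound in \eqref{eq:green} to each chord and sum over the turns. The reduced weight is at most $N^Ce^{-\tau N\ell(\delta)-\tau N^{1/4}}$, which is smaller than \eqref{eq:target} for large $N$. \qed

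\subsection{The lower bound in Theorem \ref{thm:tail}}
It is enough to prove the bound, with some positive constant, along a subsequence of any sequence of pairs $(N,\delta)$ with $N\to\infty$ and $\delta\le\delta_0$. If $\lambda$ stays bounded, it follows from Corollary \ref{cor:law}, because $\max|W|$ is unbounded. So let $\lambda\to\infty$ and let $\delta$ converge. Keep $\tau$ and $M$ as above. We construct cuttings with root $0$ and $\Delta\ge\delta$ whose reduced weight is at least a constant times \eqref{eq:target}.

Choose a stretch of length $w$ with $\kappa$ flat endpoints. By symmetry, assume that it belongs to the division by vertices of sign $-$. Splitting its side at these endpoints divides $\Pi$ into $m+\kappa$ \emph{legs}, each with its own slab. Let $L_i$ be the length of leg $i$, except that the chosen stretch is assigned the length $L=\sqrt{w^2+4\delta^2}$. Then $\sum_iL_i=\ell(\delta)$.

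At each corner take a turn from a fixed compact set of turns of positive weight. At a flat endpoint with abscissa $Na$ take a single step from $(Na-a_1,-r)$ to $(Na+a_2,-r')$, where
\[
a_1,a_2\in[R/8,R/4],\qquad R\le r\le R+1/\delta,\qquad|r-r'|\le R/4.
\]
Such steps have reduced weight at least $c/\delta$, and their heights are $O(1/\delta)=o(\sqrt N)$. Give leg $i$ a number of steps within $\sqrt N$ of $NL_i/\ell(\delta)$, so that the total number of steps is $N$. There are at least $cN^{(m+\kappa-1)/2}$ choices.

We claim that each leg can be filled by suitable paths in its slab, of reduced weight at least
\begin{equation}\label{eq:leg}
cN^{-1}e^{-\tau NL_i}.
\end{equation}
The bounds taken from Lemma \ref{lem:slab} below are uniform in the choices just made, since the lemma applies along every convergent subsequence of them.

On a leg other than the chosen stretch, tilt by $\tau$ in the direction of the leg. Keep the paths that stay within $C\sqrt N$ of the uniformly traversed chord and pass its interior flat vertices on the prescribed sides. The limiting bridge does this with positive probability, so Lemma \ref{lem:slab} gives \eqref{eq:leg}.

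On the chosen stretch we need $n$-step paths between given points $x_-$ and $x_+$. Let $x_+^*$ be the mirror image of $x_+$ in the line at height $N\delta$. Consider the paths in the slab that have $n-10$ steps, go from $x_-$ to the disk $B(x_+^*-(R,0),R/2)$, and stay within $C\sqrt N$ of their uniformly traversed chord. Tilt by $\tau(w,2\delta)/L$. The displacement has component $NL+O(1)$ in this direction, because the heights of $x_\pm$ are $O(1/\delta)$. Lemma \ref{lem:slab}, integrated over the disk, bounds their reduced weight below by \eqref{eq:leg}.

Each of these paths reaches height $N\delta$. Reverse the vertical components of the steps after it first does so. This involution preserves weights and abscissas, and puts the endpoint within $4R$ of $x_+$. Ten more steps inside the slab, close to the straight segment, reach $x_+$ with weight at least $c$. The claim follows.

The resulting path stays within $O(\sqrt N)=o(N\delta)$ of the two equal sides of the triangle of height $N\delta$ over the stretch. It therefore passes above all flat vertices inside the stretch, and these have sign $+$. The single steps pass below the flat endpoints, which have sign $-$. The whole loop is within $O(\delta)$ of $\gamma^*$, and its runs end within time $O(\delta)$ of the $t_j$. So for small $\delta_0$ Proposition \ref{prp:cut} shows that we have built cuttings. Different choices give different cuttings, because each single step is the only crossing of its vertical line by its run. Their reduced weight is at least
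\[
c\,\delta^{-\kappa}N^{(m+\kappa-1)/2}N^{-(m+\kappa)}e^{-\tau N\ell(\delta)},
\]
which is a constant times \eqref{eq:target}.

It remains to check that $\Delta\ge\delta$, even if other sides of $\Pi$ pass near the apex of the triangle. Return to undilated coordinates, and let $\mathcal L$ be the line of the stretch. The path over the stretch stays within $2\delta$ of $\mathcal L$. Near its middle it has a vertex at distance at least $\delta$ from $\mathcal L$.

Suppose that some matching with $\gamma^*$ has error less than $\delta$. Then this vertex is matched with a point $q\notin\mathcal L$, which lies on a side not contained in $\mathcal L$. The matched part of $\gamma^*$ stays within $3\delta$ of $\mathcal L$ and has length at least $w/4$ both before and after $q$. So it contains a piece of that side of length at least $\min(w/4,\min_j\ell_j/2)$. For small $\delta_0$ no such piece lies within $3\delta_0$ of $\mathcal L$, a contradiction. \qed

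\subsection{Peripheral classes}\label{sec:periph}
Put $z=0$, so that $\Delta=\max|\gamma|$. Every loop in $\g$ has nonzero winding number about $0$. A loop in a small disk about $0$ belongs to $\g$ exactly when it has the prescribed winding number.

\begin{proof}[Proof of Theorems \ref{thm:clt} and \ref{thm:vol} and Corollary \ref{cor:law} for $\ell=0$]
The measure $\m_N$ is the product of Lebesgue measure for $x_0$, the law of a random walk bridge, and the number $f^{*N}(0)\sim(2\pi NR^2/4)^{-1}$. Put $x_0=\frac R2\sqrt N\,x$. By Lemma \ref{lem:slab}(1), the loop divided by $\frac R2\sqrt N$ converges in law to $x+\beta$. For $x\ne0$ this limit avoids $0$ almost surely, so its winding number is locally constant.

A loop in $\g$ has $0$ in its convex hull, which forces the bridge to reach distance $|x_0|$ from its start. By Lemma \ref{lem:walk}(c),(d), this has probability at most $Ce^{-c|x|^2}$. Dominated convergence gives $\m_N(\g)\to(2\pi)^{-1}(2\pi k^2)^{-1}$ and $\sqrt N\gamma\Rightarrow W$. The corollary follows at once.
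\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail} for $\ell=0$]
Bounded $\lambda=\sqrt N\delta$ is handled as before, so let $\lambda$ be large. Put $r=N\delta$, define $\tau$ by $\Lambda'(\tau)=2\delta$, and write $M=M(\tau)$. Then $\tau\asymp\delta$ and $\log M\asymp\delta^2$. We must show that
\begin{equation}\label{eq:ptarget}
\m_N(\gamma\in\g,\ \Delta\ge\delta)\asymp\lambda M^Ne^{-2\tau r}.
\end{equation}

\emph{Upper bound.} Divide the steps into $O(\lambda^2)$ blocks, each with between $\delta^{-2}$ and $3\delta^{-2}$ consecutive steps. By Lemma \ref{lem:walk}(c), the diameter of a walk with $O(\delta^{-2})$ untilted steps exceeds $a/\delta$ with probability at most $Ce^{-ca^2}$. A loop counted in \eqref{eq:ptarget} has a vertex $x$ with $|x|\ge r$, and a point $y$ on the ray $-\R_+x$.

Suppose first that $x$ and $y$ lie in the union of two consecutive blocks. This union has diameter $E\ge r$ and starts within $E$ of $0$, and the remaining steps have density at most $C/N$. Such loops contribute at most $C\lambda^2N^{-1}\E[E^2;E\ge r]\le Ce^{-c\lambda^4}$. This is negligible, since $M^Ne^{-2\tau r}\ge e^{-C\lambda^2}$.

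Otherwise, let $x'$ and $y'$ be the first vertices of the blocks containing $x$ and $y$, and let $E$ be the sum of the diameters of these blocks. The rest of the loop consists of two arcs with $n_1,n_2\ge\delta^{-2}$ steps. Their displacements have norms $\varrho_1,\varrho_2$ within $E$ of $|x|+|y|$. Thus $\varrho_i\ge|x'|+|y'|-2E$ and $|\varrho_1-\varrho_2|\le2E$. Use \eqref{eq:tilt} and Lemma \ref{lem:walk}(b), together with
\[
\sum_i(\varrho_i-2\delta n_i)^2\ge\tfrac12\big(2\delta(n_1-n_2)-(\varrho_1-\varrho_2)\big)^2
\]
and $e^{-ca^2}\le Ce^{-|a|}$. The two arcs then have weight at most
\[
\frac{CM^N}{n_1n_2}\exp\Big(-2\tau(|x'|+|y'|)-\frac{2\lambda|n_1-n_2|}{N}+C\delta E\Big).
\]

Integrating $e^{-2\tau|x'|}$ over $|x'|\ge r-E$ gives at most $CNe^{-2\tau(r-E)}$. Integrating over $y'$ gives at most $C\delta^{-2}$. Integrating over the steps of the two blocks gives $\E e^{C\delta E}\le C$.

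For a fixed first block, the values of $n_1-n_2$ are at least $N/\lambda^2$ apart. Hence
\[
\sum\frac{e^{-2\lambda|n_1-n_2|/N}}{n_1n_2}\le C\lambda N^{-2},
\]
where the terms with $\min(n_1,n_2)<N/4$ contribute only $C\lambda^4N^{-2}e^{-c\lambda}$. Summing over the first block, we obtain $C\lambda^2\cdot\lambda N^{-2}\cdot N\delta^{-2}M^Ne^{-2\tau r}$. This is the upper bound in \eqref{eq:ptarget}.

\emph{Lower bound.} Fix a large $K$, then take $\delta_0$ small and $\lambda$ large. Constants $c$ may now depend on $K$. Put $n_0=\lceil4K\delta^{-2}\rceil$. Choose a starting index $i\in2n_0\Z$ with $0\le i\le N-2n_0$, and a number $n_1\in2n_0\Z$ with $|n_1-N/2|\le\sqrt N/\delta$. There are at least $c\lambda^2\cdot\lambda$ choices. Put $n_2=N-n_0-n_1$.

Choose a point $x$ with $r\le|x|\le r+1/\delta$, a region of area at least $cN$, and let $e=x/|x|$. Starting at index $i$, the loop goes in $n_0$ steps from $x'$ to $x''$, in $n_1$ steps to $x$, and in $n_2$ steps back to $x'$. Here $x',x''\in B(3Ke/\delta,1/\delta)$.

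We require the first arc to stay in $B(0,4K/\delta)$, to have a vertex in $B(0,1/\delta)$, and to have the prescribed winding number when closed by the segment $[x'',x']$. By Donsker's theorem and the full support of Wiener measure, these arcs have weight at least $c\delta^{-2}$ after integration over $x'$ and $x''$.

Each long arc has $n\in\{n_1,n_2\}$ steps and a displacement $v$ with $|v|=r+O(K/\delta)=2\delta n+O(\sqrt N)$. By \eqref{eq:tilt} and Lemma \ref{lem:walk}(a), its weight is at least $cN^{-1}M^ne^{-\tau r}$. We require its $l$-th vertex, for every $l$, to be within
\[
K/\delta+\tfrac12\delta\min(l,n-l)
\]
of the corresponding point of the uniformly traversed chord. Apply Lemma \ref{lem:walk}(a),(c),(d) with the tilt whose mean is $v/n$. They show that this requirement removes a fraction at most $Ce^{-K/(2R^2)}$ of the weight, with $C$ independent of $K$. This is at most $1/2$ for large $K$.

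Along the chord from $x''$ or $x'$ to $x$, the coordinate $\ip{\cdot}{e}$ increases by at least $\delta$ per step. So the long arcs lie in the half-plane $\ip{\cdot}{e}>1/\delta$. By convexity of the norm, their vertex $l$ steps away from $x$ has norm at most $r+(K+1)/\delta-\delta l/2$. This is always at most $2r$, and it is less than $r$ for $l\ge n_0$. Hence the loop is in $\g$ and has $\Delta\ge\delta$.

Its vertices in $B(0,1/\delta)$ determine $i$, and its vertices of norm at least $r$ then determine $n_1$. So different choices give disjoint sets of loops. Since $M^{n_0}$ is bounded in terms of $K$, their total weight is at least
\[
c\lambda^3\cdot N\cdot\delta^{-2}\cdot N^{-2}M^Ne^{-2\tau r}=c\lambda M^Ne^{-2\tau r}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

For every nontrivial free homotopy class we have found the exact order of the probability of a small deviation from the shortest loop, the limit law of the fluctuations, and the asymptotic volume. In particular, one sample from $\nu_N$ approximates the shortest loop with an error of order $N^{-1/2}$, and this order cannot be improved.

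The two-sided estimate is limited to $\delta\le\delta_0$. For larger $\delta$ the triangle defining $\ell(\delta)$ may meet other punctures, and there we give only the Gaussian upper bound. We do not know a closed form for $D(\alpha)$. We have also not treated the convex obstacles and Riemannian manifolds proposed in \cite{ABM}. For smooth obstacles, the results of \cite{FS} suggest fluctuations of order $N^{-2/3}$ along the arcs of contact, which would call for a different local analysis.

\end{document}
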